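\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\adj}{adj}

\title{Small Blocking Sets over Arbitrary Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a minimal blocking set in $\PG(2,q)$, $q=p^h$, with $|B|<3(q+1)/2$, and let $r$ be the largest power of $p$ such that every line meets $B$ in $1 \bmod r$ points. We prove that if $r\geq 3$, then
\[
B=\{\langle w\rangle : w\in U\setminus\{0\}\}
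\]
for an $\F_r$-subspace $U$ of $\F_q^3$. Sziklai recently obtained this conclusion for all $r\neq 3,4$. The cases $r=3$ and $r=4$ are new, and they complete the proof of the linearity conjecture for blocking sets in the plane.

The proof extracts a multilinear map from the R\'edei polynomial of $B$ by taking $r$th roots repeatedly, under a degree bound that reproduces itself at each step. A pivot argument then shows that the image of this map is dense in a vector space.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Over finite fields, one expects a configuration that is nearly as small as possible to come from a subfield. For blocking sets this expectation has an exact formulation.

Let $q=p^h$ with $p$ prime. A set $B$ of points of the projective plane $\PG(2,q)$ is a \emph{blocking set} if it meets every line. It is \emph{minimal} if no proper subset is a blocking set, and \emph{small} if $|B|<3(q+1)/2$.

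Subfields supply examples~\cite{Lun,PP}. If $q=r^n$ and $U\subseteq\F_q^3$ is an $\F_r$-subspace of dimension $n+1$, then $U$ meets every two-dimensional $\F_q$-subspace non-trivially. The \emph{linear set}
\[
\cB(U)=\{\langle w\rangle_{\F_q} : w\in U\setminus\{0\}\}
\]
is therefore a blocking set, and it has at most $(rq-1)/(r-1)$ points. The \emph{linearity conjecture}, formulated by Sziklai~\cite{Sz08}, asserts that every small minimal blocking set arises in this way.

Sz\H{o}nyi~\cite{Szo} proved that every line meets a small minimal blocking set $B$ in $1\bmod p$ points. Let $r$ be the largest power of $p$ for which the same holds modulo $r$. We call $r$ the \emph{modulus} of $B$; it is customary to write $r=p^e$ and call $e$ the exponent. Sziklai~\cite{Sz08} showed that $\F_r$ is a subfield of $\F_q$. Until recently the conjecture was known only in special situations, including:
\begin{itemize}
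\item $q=p$, by Blokhuis~\cite{Blo94};
\item $q=p^2$, by Sz\H{o}nyi~\cite{Szo};
\item $q=p^3$ with $p\geq7$, by Polverino~\cite{Pol};
\item sets with $r>2$ that have exactly $q$ points off some line, by Blokhuis, Ball, Brouwer, Storme, and Sz\H{o}nyi~\cite{BBBSS} and Ball~\cite{Ball}.
\end{itemize}

\subsection{Main result}

In October 2026 Sziklai~\cite{Sz26} proved the conjecture for $r=2$ and for all $r\geq5$. He also proved that $|B|\geq q+q/r+1$ for every modulus, unless $B$ is a line. This left the moduli $3$ and $4$ open. We settle both.

\begin{thmalph}\label{thm:A}
Let $B$ be a small minimal blocking set in $\PG(2,q)$ with modulus $r\geq3$, and write $q=r^n$. Then $B=\cB(U)$ for an $\F_r$-subspace $U\subseteq\F_q^3$ of dimension $n+1$.
\end{thmalph}

Adding the case $r=2$ from~\cite{Sz26} gives the whole conjecture in the plane.

\begin{cor}\label{cor:all}
For every prime power $q$, every small minimal blocking set in $\PG(2,q)$ is a linear set.
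\end{cor}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Theorem~\ref{thm:A} is new only for $r=3$ and $r=4$. Larger moduli cost a few extra lines, so we include them. Consequently, for odd $q$, Corollary~\ref{cor:all} does not depend on~\cite{Sz26}.
\item When $q=3^h$ with $h$ prime, every small minimal blocking set other than a line has modulus $3$. For these planes the case $r=3$ is the entire conjecture.
\item Theorem~\ref{thm:A} and Sziklai's lower bound show that, for even $q\geq4$, no minimal blocking set satisfies $(4q-1)/3<|B|<3q/2+1$.
\item The conjecture has a version in higher dimensions, which we do not settle. Van de Voorde~\cite{VdV} reduced it to the planar version for blocking sets with respect to hyperplanes when $r\geq7$, and in general when $r\geq n+11$.
\end{enumerate}
\end{remarks}

\subsection{Proof outline and structure of the paper}

The plan has a parallel in the inverse sum-product theorem of Murphy and Petridis~\cite[Theorem~D]{MP}. Roughly, it says that if $|W+XW|$ is close to $|W|$, then $W$ fills a large part of a vector space over the field generated by $X$. Their pivot argument, which builds on work of Gill and Helfgott~\cite{GH} and Tao~\cite{Tao}, isolates a class of objects of low complexity. The bound that defines the class implies a stronger bound, and the gain pays for applying an algebraic operation. The class is therefore closed, and closure gives exact structure.

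A similar pattern appears twice below, with complexity measured first by degree and then by dimension. We do not use the sumset estimates of~\cite{MP}. They require $|X|$ to exceed a power of the doubling constants, whereas our field of scalars may have three elements.

Some definitions are needed to state the intermediate results. Until Section~\ref{sec:A}, the set $B$ is as in Theorem~\ref{thm:A} and is not a line, so that $n\geq2$. We represent its points by vectors $b\in\F_q^3$. Let $x=(x_0,x_1,x_2)$ be variables, and let $a^{[t]}$ denote the entrywise $t$th power of $a$. Put
\[
F=\prod_{b\in B}(b\cdot x),\qquad q_j=q/r^j,\qquad \eta_j=x^{[q_j]}\quad(0\leq j\leq n).
\]
Thus $F$ is the R\'edei polynomial of $B$, and $\eta_n=x$.

A rational function, possibly involving further variables, is \emph{flat} if it depends on $x$ only through $x^{[r]}$. A vector is \emph{$r$-linear} if it equals $Mx$ for a flat matrix $M$. In that case $M$ is its Jacobian matrix with respect to $x$. We denote the Jacobian of $a$ by $\nabla a$, and the coefficient of $\lambda^j$ in $a(x+\lambda v)$ by $\partial_v^{(j)}a$. A vector $a$ is \emph{constant along} a flat vector $v$ if
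\[
a\times\partial_v^{(j)}a=0\qquad(0<j<r).
\]
It has a \emph{simple zero} at $\xi\neq0$ if $a(\xi)=0$ and $\nabla a(\xi)$ has rank two.

\subsubsection*{Section~\ref{sec:B}: The R\'edei polynomial}

The first step converts the hypotheses on $B$ into properties of one vector of polynomials.

\begin{thmalph}\label{thm:B}
There is a vector $G$ of coprime forms of equal degree in $\F_q[x]$ such that $g=G^{[r]}$ and $f=G\times\eta_1$ have the following properties.
\begin{enumerate}
\item[(i)] $F=\det(x,g,x^{[q]})$, and $b\cdot g$ vanishes on $b^\perp$ for all $b\in B$.
\item[(ii)] For some $\xi\in\F_q^3$ with $G(\xi)\neq0$, the vector $f$ has a simple zero at $\xi$.
\item[(iii)] $(r-2)\deg G<q_1$.
\item[(iv)] $f$ is constant along $g$, and $ZG$ is $r$-linear for some squarefree form $Z\in\F_q[x]$.
\end{enumerate}
\end{thmalph}

This step follows the polynomial method of R\'edei~\cite{Red}, Blokhuis, and Sz\H{o}nyi, and we claim no novelty for it. In particular, matrix formulas for $g$ in every characteristic appear in~\cite[Theorem~I.1.3]{Sz26}.

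\subsubsection*{Section~\ref{sec:C}: Descent to a multilinear map}

The $r$th root of the matrix in part (iv) has lower degree than $ZG$. We show that a multiple of it is again $r$-linear, and we continue until the degree is zero. To describe the outcome, let $z=(z_1,\dots,z_n)$ consist of $n$ triples of variables, indexed modulo $n$. Put $\eta=(\eta_1,\dots,\eta_n)$ and
\[
\sigma z=(z_2^{[r]},\dots,z_n^{[r]},z_1^{[r]}).
\]

\begin{thmalph}\label{thm:C}
There are vectors $\Gamma_1,\dots,\Gamma_n\in\F_q[z]^3$, with $\Gamma_i$ independent of $z_i$ and linear in every other $z_j$, such that the vectors $H_i=\Gamma_i\times z_i$ satisfy:
\begin{enumerate}
\item[(i)] $H_{i+1}(z)^{[r]}=H_i(\sigma z)$ for all $i$;
\item[(ii)] for all $i$ and $j$, the linear map $z_j\mapsto H_i(z)$ has rank two and its kernel is spanned by $\Gamma_j$;
\item[(iii)] $F$ divides $H_n(\eta)\cdot x^{[q]}$.
\end{enumerate}
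\end{thmalph}

Most of the work lies here. At each step, a multiplier like $Z$ raises the degree before the root lowers it. For small $r$, crude estimates allow the loss to cancel the gain. We prevent this by carrying along an auxiliary polynomial that the next multiplier is forced to divide.

\subsubsection*{Section~\ref{sec:D}: From a multilinear map to a vector space}

The last step makes no reference to blocking sets.

\begin{thmalph}\label{thm:D}
Suppose that $H_i=\Gamma_i\times z_i$ are multilinear and satisfy (i) and (ii) of Theorem~\ref{thm:C}. Then there are an $\F_r$-subspace $U\subseteq\F_q^3$ of dimension $n+1$ and a constant $c\neq0$ such that
\[
H_n(\eta)\cdot x^{[q]}=c\prod_w(w\cdot x),
\]
where $w$ runs over representatives of the one-dimensional $\F_r$-subspaces of $U$.
\end{thmalph}

Section~\ref{sec:prelim} collects the algebra that we need, and Section~\ref{sec:A} deduces Theorem~\ref{thm:A}.

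\subsection{Notation}

Vectors have three entries unless stated otherwise. The entries of a polynomial vector or matrix are homogeneous in $x$ of a common degree, and $\deg$ always means degree in $x$. A vector is \emph{primitive} if its entries have no common factor. By Gauss's lemma, a polynomial vector proportional to a primitive vector is a polynomial multiple of it. We write $a\sim a'$ when $a$ and $a'$ are non-zero and proportional. Ranks, kernels, and spans are taken over the field of rational functions in the remaining variables. The plane $b^\perp$ is taken over $K=\overline{\F}_q$, the standard basis is $e_0,e_1,e_2$, and $\partial_v=\partial_v^{(1)}$. We often use the identity
\begin{equation}\label{eq:cross}
(a\times c)\times(a'\times c)=\det(a,a',c)\,c.
\end{equation}

\section{Polynomials modulo $r$th powers}\label{sec:prelim}

Let $L$ be a field of rational functions over $\F_q$ in some auxiliary variables, possibly none. We use three standard facts.
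\begin{enumerate}
\item[(F1)] The monomials in $x$ with all exponents below $r$ form a basis of $L[x]$ over $L[x^{[r]}]$. As $r\geq3$, a polynomial of degree at most two in $w$ that has flat coefficients and vanishes at $w=x$ is zero.
\item[(F2)] A flat element of $\F_q[x]$ is an $r$th power. Hence, if a squarefree $Z\in\F_q[x]$ divides a flat polynomial in $x$ and auxiliary variables, then so does $Z^r$.
\item[(F3)] For flat $v$ and $j<r$, the operators $\partial_v^{(j)}$ treat flat functions as constants and obey the Leibniz rule for Hasse derivatives. Also $\partial_v^{(j)}\partial_v^{(j')}=\binom{j+j'}{j}\partial_v^{(j+j')}$ when $j+j'<r$. So they are generated by those with $j\leq r/p$.
\end{enumerate}
Applying (F3) to ratios of coordinates, we see that constancy along $v$ need only be checked for $j\leq r/p$. It is unaffected by rescaling the vector.

\begin{lemma}[Multipliers]\label{lem:mult}
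Let $M$ be a flat matrix of rank at least two.
\begin{enumerate}
\item[(i)] If $c\in L(x)$ and $cMx$ is $r$-linear, then $c$ is flat.
\item[(ii)] If $Mx$ is constant along a flat vector $v$, then $Mv=0$.
\end{enumerate}
Now let $a$ be a polynomial vector over $\F_q$ in $x$ and auxiliary variables.
\begin{enumerate}
\item[(iii)] If $a$ is primitive and $ca$ is $r$-linear for a homogeneous $c\in\F_q(x)^*$, then $Za$ is $r$-linear for a squarefree form $Z\in\F_q[x]$.
\item[(iv)] If $Z\in\F_q[x]$ is squarefree and $Za=\Lambda x$ with $\Lambda$ flat, then $Z^r$ divides the $2\times2$ minors of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $cMx=M'x$ with $M'$ flat, then $Mw\times M'w=0$ for all $w$ by (F1). Since $M$ has rank at least two, $M'$ is a scalar multiple of $M$, which gives (i). In (ii), (F1) gives $Mw\times Mv=0$ for all $w$, so $Mv=0$.

For (iii), multiply $c$ by an $r$th power to obtain a form $Z$ whose prime factors have multiplicity less than $r$. If $C$ is prime and $C^2\mid Z$, then $C$ divides the flat matrix $\nabla(Za)$. By (F2) so does $C^r$. Then $C^r\mid Za$, which is impossible. For (iv), the matrix $\Lambda=\nabla(Za)$ is congruent to $a\,\nabla Z$ modulo $Z$. Its minors are therefore divisible by $Z$, and (F2) applies.
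\end{proof}

\begin{lemma}[Simple zeros]\label{lem:zero}
If $a\in\F_q[x]^3$ has a simple zero at $\xi$, then $a\times\partial_ua$ vanishes to order exactly one at $x=\xi$. It is not divisible by any form in $x$ that vanishes at $\xi$.
\end{lemma}

\begin{proof}
By Euler's identity, $\xi$ spans the kernel of $\nabla a(\xi)$. At $x=\xi+v$, the lowest term of $a\times\partial_ua$ is therefore a non-zero constant vector times $\det(\xi,v,u)$. This is not the product of a linear form in $v$ and a function of $u$.
\end{proof}

The next lemma is a version in characteristic $p$ of the classical description of Killing forms.

\begin{lemma}[Killing forms]\label{lem:killing}
Let $\psi(x,u)$ be a scalar or vector polynomial over $L$ that is linear in $u$ and satisfies $\psi(x,x)=0$.
\begin{enumerate}
\item[(i)] If $\partial_u^{(j)}\psi=0$ for $0<j<r$, then $\psi=\Pi(x\times u)$ for a flat polynomial matrix $\Pi$.
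\item[(ii)] If $\psi$ is a vector of rank two in $u$ that is constant along $u$, then $\psi=c\,\Pi(x\times u)$ with $\Pi$ flat and $c$ a form in $L[x]$.
\item[(iii)] If $\psi$ is a vector and $\psi\times\partial_u^{(s)}\psi=0$ for $0<s<j$, then $\psi\times\partial_u^{(j)}\psi$ is invariant under $u\mapsto u+tx$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to treat a scalar $\psi=\sum\psi_au_a$. Let $\{a,b,c\}=\{0,1,2\}$. Taking $u=e_a$ shows that $x_a$ occurs in $\psi_a$ only through $x_a^r$. Taking $u=e_a+te_b$ then gives
\begin{equation}\label{eq:kill}
t^j\,\partial_{e_b}^{(j)}\psi_a+t\,\partial_{e_a}^{(j)}\psi_b=0\qquad(0<j<r).
\end{equation}
Both terms vanish when $j\geq2$, so $\psi_a$ is a flat combination of $1,x_b,x_c,x_bx_c$. As $r\geq3$, the residue of $\deg\psi$ modulo $r$ leaves three possibilities.

If all $\psi_a$ are flat, then $\psi(x,x)=0$ forces $\psi=0$. If $\psi_a=\theta_ax_bx_c$ with $\theta_a$ flat, then $\theta_0+\theta_1+\theta_2=0$, while \eqref{eq:kill} gives $\theta_a+\theta_b=0$; again $\psi=0$. Otherwise $\psi=u\cdot Mx$ with $M$ flat, and $M$ is alternating by (F1). This proves (i).

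For (ii), divide $\psi$ by the greatest common divisor $c\in L[x]$ of its coefficients. Because the rank is two, the quotient $\psi'$ is primitive in $L[x,u]$. So $\partial_u^{(j)}\psi'$ is a polynomial multiple of $\psi'$ for $0<j<r$. It has smaller degree and must vanish. Now apply (i).

For (iii), homogeneity and $\psi(x,x)=0$ give
\[
\psi\bigl(x+\lambda(u+tx),\,u+tx\bigr)=(1+\lambda t)^{\deg\psi-1}\,\psi\Bigl(x+\frac{\lambda}{1+\lambda t}\,u,\ u\Bigr).
\]
Take the cross product with $\psi(x,u+tx)=\psi(x,u)$ and compare coefficients of $\lambda^j$.
\end{proof}

Our last lemma is a lower bound on degrees. It supplies the room needed when $r$ is $3$ or $4$.

\begin{lemma}[Invariant forms]\label{lem:inv}
Let $a\in L[x]^3$ be primitive of degree $m$, and let $t$ be a power of $p$. Suppose that a polynomial matrix $\alpha$ of rank two and degree $\mu+t$ satisfies $\alpha a=0$ and $\alpha^Tx^{[t]}=0$. If $R\in L[x,v]$ is non-zero, homogeneous of degree $s$ in $v$, and invariant under $v\mapsto v+\lambda a$, then
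\[
\deg R\geq s(m-\mu).
\]
\end{lemma}

\begin{proof}
For each $k$ with $a_k\neq0$, put $v_k=(\alpha^Tw)\times e_k/a_k$. Then $a\times v_k=\alpha^Tw$. So the $v_k$ agree modulo $a$, and they run over all classes modulo $a$ as $w$ varies. Hence $R'(x,w)=R(x,v_k)$ is non-zero and independent of $k$. Its denominator divides every $a_k^s$, so it is a polynomial. It has degree $\deg R+s(\mu+t-m)$ and is invariant under $w\mapsto w+\lambda x^{[t]}$.

Write $R'=\sum_Ix^IR_I(x^{[t]},w)$, where all exponents in $I$ are below $t$. Invariance gives $R_I(y,w)=R_I(y,w-y)$, so $R_I$ vanishes to order $s$ at $y=w$. A non-zero $R_I$ therefore has degree at least $s$ in $y$. It follows that $\deg R'\geq st$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

We construct $G$ and establish its four properties in order. Write $|B|=q+k$, so that $k\leq q$. We need Blokhuis's bound~\cite{Blo96} (see also~\cite{Szo}): a small minimal blocking set of modulus $r$ that is not a line has at least $q+1+r\lceil(q/r+1)/(r+1)\rceil$ points. In particular, $k>q/(r+1)$.

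\subsection{The vector $G$}

The homogeneous ideal of the points of $\PG(2,q)$ is generated by the entries of $x\times x^{[q]}$. Since $B$ is a blocking set, $F=\det(x,g,x^{[q]})$ for a vector $g$ of degree $k-1$.

Let $c\in\F_q^3$ be non-zero. On $c^\perp$ we have $x^{[q]}\times x=\Delta c$, where the binary form $\Delta$ vanishes simply at each of the $q+1$ rational points. Thus $F=\Delta\,(c\cdot g)$ on $c^\perp$. If $\langle c\rangle\in B$, then $c\cdot g$ vanishes there. Otherwise the restriction of $F$ splits into linear factors, whose multiplicities count the points of $B$ on the lines through $\langle c\rangle$. These are $1\bmod r$, so $c\cdot g$ restricts to an $r$th power.

Put $\omega(x,u)=\det(x,g,u)$. Taking $c=x\times u$, we find that $\partial_u^{(j)}\omega=\det(x,\partial_u^{(j)}g,u)$ vanishes at all $x,u\in\F_q^3$ when $0<j<r$. It is homogeneous of degree at most $q$ in each of $x$ and $u$, so it is zero. By Lemma~\ref{lem:killing}(i), $\omega=\det(x,G^{[r]},u)$ for a polynomial vector $G$. Since $F=\omega(x,x^{[q]})$, we may take $g=G^{[r]}$. This proves (i). Put $m=\deg G$, so that $k=rm+1$.

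The vector $x\times g$ is primitive. Indeed, a prime common factor would divide $F$, so it would be some $b\cdot x$. Then $F/(b\cdot x)=a\cdot x^{[q]}$ for a polynomial vector $a$ with $a\cdot x=0$. This vanishes on $\F_q^3$, contradicting the minimality of $B$. It follows that $G$ is primitive, and that
\begin{equation}\label{eq:omega}
\omega\text{ divides every polynomial in $x,u$ that vanishes for }u\in\langle x,g\rangle.
\end{equation}

We record one more consequence of (i). Suppose that $a\in\F_q[x]^3$ and that $b^{[q_i]}\cdot a$ vanishes on $b^\perp$ for all $b\in B$. Then, for all $j$,
\begin{equation}\label{eq:lines}
F\mid\det(a,\partial_g^{(j)}a,\eta_i).
\end{equation}
To see this, note that $x\in b^\perp$ implies $x+\lambda g\in b^\perp$. All three columns are then orthogonal to $b^{[q_i]}$.

\subsection{A simple zero}

Some line meets $B$ in exactly $r+1$ points. If not, the numbers $N_\ell=|B\cap\ell|$ would satisfy
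\[
(q+k)^2>\sum_\ell N_\ell(N_\ell-1)\geq(2r+1)\sum_\ell(N_\ell-1)=(2r+1)(kq+k-1).
\]
This gives $q/k+k/q>2r-1$, whereas $q/k+k/q<r+2\leq2r-1$.

Let $\xi\in\F_q^3$ represent such a line, and let $F_\xi$ be the product of the $r+1$ factors of $F$ that vanish at $\xi$. The gradient of $F$ is $g\times x^{[q]}=f^{[r]}$. Comparing lowest terms at $\xi$, we see that $f(\xi)=0$ and that $(\nabla f(\xi)v)^{[r]}$ is a non-zero constant times the gradient of $F_\xi$ at $v$. If $b\cdot x$ divides $F_\xi$ and $v\in b^\perp\setminus\langle\xi\rangle$, this gradient is a non-zero multiple of $b$. So $\nabla f(\xi)$ has rank two, and the zero is simple.

Let $E_j=\det(G,\partial_g^{(j)}G,\eta_1)$. It is divisible by $F$, by \eqref{eq:lines}, and its degree is $2m+q_1+j(rm-1)$. Since $2m+q_1<q$, we have $E_1=0$. By \eqref{eq:omega} and Euler's identity, $\omega$ divides $\det(G,\partial_uG,\eta_1)$.

By \eqref{eq:cross} and Lemma~\ref{lem:zero}, this determinant vanishes to order exactly one at $\xi$. If $G(\xi)$ were zero, then $\omega$ would vanish to order at least $r$. So $G(\xi)\neq0$, which proves (ii). Comparing degrees gives $2m-1+q_1\geq rm+1$, which proves (iii).

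\subsection{An $r$-linear multiple}

For $j\leq r/p\leq r-2$, part (iii) gives
\[
\deg E_j-\deg F<2m+q_1+(r-3)rm-q=(r-1)\bigl((r-2)m-q_1\bigr)<0.
\]
So these $E_j$ vanish, and $f$ is constant along $g$.

By (F3), the plane $\langle G,\eta_1\rangle$ is preserved by $\partial_g^{(j)}$ for all $j<r$. By homogeneity it contains $\partial_u^{(j)}G$ whenever $u\in\langle x,g\rangle$ and $j<r$. Hence $\omega$ divides $\det(G,\partial_uG,\partial_u^{(j)}G)$. This determinant has degree less than $3m<k$, so it is zero.

Thus $G(x+\lambda u)$ lies in $\langle G,\partial_uG\rangle$ modulo $\lambda^r$. So does its derivative with respect to $\lambda$, because $\lambda^r$ has derivative zero. In other words, $\psi=G\times\partial_uG$ is constant along $u$. It has rank two in $u$, as we see at $x=\xi$, where $G\sim\eta_1$. Lemma~\ref{lem:killing}(ii) gives $\psi=c\,\Pi(x\times u)$.

Since $G\cdot\psi=0$, we have $\Pi^TG=c'x$ for a scalar $c'$. If $c'=0$, then $G$ spans the kernel of $\Pi^T$ and is proportional to a flat vector. That would make $\psi$ zero. So $x$ lies in the image of $\Pi^T$. No non-zero flat vector is orthogonal to $x$, so $\Pi$ is invertible and $G/c'$ is $r$-linear. Lemma~\ref{lem:mult}(iii) completes the proof of (iv).\qed

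\section{Proof of Theorem C}\label{sec:C}

Our aim is to replace $G$ by a multilinear map. We keep $G$, $g$, and $\xi$ from Theorem~\ref{thm:B}.

\subsection{Chains}

View $a\in\F_q[x,z_1,z_2,\dots]$ as a polynomial in the $z_j$ with coefficients in $\F_q[x]$. Define $a^\sharp$ by raising each coefficient to the power $r$ and replacing each $z_j$ by $z_{j-1}$. This is a ring isomorphism onto the flat polynomials in $x,z_0,z_1,\dots$, and it sends $\eta_{j+1}$ to $\eta_j$.

Given a vector $G_j\in\F_q[x,z_1,\dots,z_{j-1}]^3$, we write $m_j=\deg G_j$ and $f_j=G_j\times\eta_j$. A second subscript $l$ means that $z_s$ has been replaced by $\eta_s$ for every $s>l$. Thus $f_{j,0}$ depends only on $x$, and $f_{j,j-1}=f_j$.

\begin{definition}
Let $2\leq i\leq n$. A \emph{chain of length $i$} is a sequence $G_1=G,G_2,\dots,G_i$, with $G_j$ linear in each of $z_1,\dots,z_{j-1}$, such that the following holds for every $j<i$. The vector $f_{j,0}$ is constant along $g$, and
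\begin{equation}\label{eq:chain}
Z_jG_j=\Lambda_jx,\qquad G_{j+1}^\sharp=\Lambda_jz_0
\end{equation}
for a squarefree form $Z_j\in\F_q[x]$ and a flat matrix $\Lambda_j$.
\end{definition}

In a chain, $\deg\Lambda_j=rm_{j+1}=m_j+\deg Z_j-1$. For $0\leq l<j<i$, define a flat matrix $M_{j,l}$ by $M_{j,l}v=\Lambda_{j,l}v\times\eta_j$. Then
\begin{equation}\label{eq:M}
Z_jf_{j,l}=M_{j,l}\,x,\qquad f_{j+1,l+1}^\sharp=M_{j,l}\,z_0,\qquad G_{j+1,0}^{[r]}=\Lambda_{j,0}\,x^{[q]}.
\end{equation}

\begin{lemma}[Properties of chains]\label{lem:chain}
In a chain of length $i$, the following hold for all $j\leq i$.
\begin{enumerate}
\item[(i)] $b^{[q_j]}\cdot G_{j,0}$ vanishes on $b^\perp$ for all $b\in B$.
\item[(ii)] $G_{j,0}(\xi)\neq0$, and $f_{j,0}$ has a simple zero at $\xi$. If $j<i$, then $\Lambda_j$ is invertible and the kernel of $M_{j,0}$ is spanned by $g$.
\item[(iii)] For $1\leq l<j$, the map $z_l\mapsto f_{j,l}$ has rank two and its kernel is spanned by $G_l$.
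\item[(iv)] $G_j$ is primitive. If $m_j<q_j$, then $f_j$ is primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on $j$, starting from Theorem~\ref{thm:B}.

(i) The polynomial $b^{[q_j]}\cdot\Lambda_{j,0}x$ vanishes on $b^\perp$. At a point $x\in b^\perp$, differentiate it in the direction $x^{[q]}\in b^\perp$. Then use \eqref{eq:M} and take $r$th roots.

(ii) Suppose that the first assertion holds for some $j<i$. By Lemma~\ref{lem:mult}(iv) and \eqref{eq:cross}, $Z_j^r$ divides $Z_j^2\,f_{j,0}\times\partial_uf_{j,0}$. Lemma~\ref{lem:zero} gives $Z_j(\xi)\neq0$. Therefore $M_{j,0}(\xi)=Z_j(\xi)\nabla f_{j,0}(\xi)$ has kernel $\langle\xi\rangle$. Also $\Lambda_{j,0}(\xi)\xi=Z_j(\xi)G_{j,0}(\xi)\neq0$. Hence $\Lambda_{j,0}(\xi)$ is injective, $\Lambda_j$ is invertible, and $G_{j+1,0}(\xi)\neq0$. The matrix $M_{j,0}$ has rank two, and it kills $g$ by Lemma~\ref{lem:mult}(ii).

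Let $\alpha$ be the entrywise $r$th root of $M_{j,0}$, so that $f_{j+1,1}=\alpha z_1$ and $\alpha G=0$. Choose $c\in\F_q^*$ with $\eta_1(\xi)=cG(\xi)$. Then $f_{j+1,0}=\alpha(\eta_1-cG)$ vanishes at $\xi$, and its Jacobian there is $-c\,\alpha(\xi)\nabla G(\xi)$. The kernel of $\alpha(\xi)$ is spanned by $\eta_1(\xi)$. So this Jacobian has the same rank as that of $G\times\eta_1$ at $\xi$, which is two.

(iii) The matrix $\alpha$ settles the case $l=1$. We pass from $(j,l)$ to $(j+1,l+1)$ using \eqref{eq:M}. The vector $M_{j,l}z_0$ has rank two in $z_l$, because it is orthogonal to $\eta_j$ and has rank two when $z_0=x$. Now substitute $z_l=\Lambda_lz_0=G_{l+1}^\sharp$. The result is quadratic in $z_0$, has flat coefficients, and vanishes at $z_0=x$. By (F1) it is zero.

(iv) A common factor of $G_j$ or $f_j$ that involves $z_l$ would force $f_j$ to have rank at most one in $z_l$, contrary to (iii). So consider a prime $C\in\F_q[x]$. If $C\mid G_{j+1}$, then $C^r\mid Z_jG_j$, which is impossible. If $C\mid f_j$, then on the curve $C=0$ each coefficient of $G_j$ with respect to the $z_s$ has the form $\phi\,\eta_j$. As $\eta_j$ has no zeros, $\phi$ is a regular section of $\mathcal O(m_j-q_j)$ on this curve. When $m_j<q_j$ it must vanish, and then $C\mid G_j$, a contradiction.
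\end{proof}

Put $g_0=g$ and $g_l=\Lambda_l^{-1}z_l$ for $1\leq l<i$. For $2\leq j\leq i$, let $G_j(v)$ denote $G_j$ with $z_{j-1}$ replaced by $v$. By Lemma~\ref{lem:chain}(iii) there is a non-zero rational function $\Phi_j$, independent of $v$ and $w$, such that
\begin{equation}\label{eq:Phi}
\det\bigl(G_j(v),G_j(w),\eta_j\bigr)=\Phi_j\det(\Lambda_{j-1}x,v,w).
\end{equation}
Its degree is $q_j-(r-2)m_j-1$.

\begin{definition}
A chain of length $i$ is \emph{admissible} if $f_j$ is constant along $g_{j-1}$ for $1\leq j<i$, and $\Phi_j$ is a polynomial for $2\leq j\leq i$.
\end{definition}

These are our objects of low complexity. In an admissible chain,
\begin{equation}\label{eq:adm}
(r-2)m_j<q_j\quad(j\leq i),\qquad \Lambda_jg_{j-1}\sim\eta_j\quad(j<i).
\end{equation}
The first statement comes from Theorem~\ref{thm:B}(iii) and $\deg\Phi_j\geq0$. The second comes from Lemma~\ref{lem:mult}(ii).

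\subsection{Releasing the variables one at a time}

The points of $B$ give direct information only about $f_{i,0}$. We now carry it over to $f_i$.

\begin{prop}\label{prop:free}
In an admissible chain of length $i<n$, the vector $f_{i,l}$ is constant along $g_l$ for all $0\leq l<i$.
\end{prop}

\begin{proof}
The case $l=0$ follows from the case $l=1$ by putting $z_1=\eta_1$ and using \eqref{eq:adm}. We use induction on $l\geq1$, working over $L=\F_q(z_1,\dots,z_{l-1})$. By \eqref{eq:adm}, for $0\leq s<i$ we have
\begin{equation}\label{eq:D}
D_s:=2\deg G_{i,s}+q_i=2m_i+\frac{2(q_s-q_i)}{r-1}-q_i<\frac{2q_s}{r-1}.
\end{equation}

Write $\mu=m_{l+1}$ and $\nu=\deg Z_l$, so that $m_l=r\mu+1-\nu$. Let $P$ be $\adj\Lambda_l$ divided by the greatest common divisor of its entries in $L[x^{[r]}]$. Then $Pz_l\sim g_l$. By Lemma~\ref{lem:mult}(iv),
\begin{equation}\label{eq:d}
d:=\deg P\leq r(2\mu-\nu).
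\end{equation}
By \eqref{eq:cross} and (F3), it suffices to show that the polynomials
\[
W_j=\det\bigl(G_{i,l},\ \partial_{Pz_l}^{(j)}G_{i,l},\ \eta_i\bigr),\qquad 1\leq j\leq r/p,
\]
vanish. Suppose not, and take the least $j$ with $W_j\neq0$. This polynomial has degree $j+2$ in $z_l$ and degree $D_l+j(d-1)$ in $x$.

Let $\psi(x,u)$ be $f_{i,l}$ evaluated at $z_l=\Lambda_lu$. By Lemma~\ref{lem:chain}(iii), $\psi(x,x)=0$. Lemma~\ref{lem:killing}(iii) then shows that $W_j$ is invariant under $z_l\mapsto z_l+\lambda G_l$.

\medskip
\noindent\emph{Step 1. There is a polynomial $W\neq0$, with the same degrees and invariance as $W_j$, that vanishes at $z_l=\eta_l$.}

By \eqref{eq:adm}, $P\eta_l\sim g_{l-1}$. If $l\geq2$, the induction hypothesis therefore allows $W=W_j$.

Let $l=1$. Then $P\eta_1$ is a polynomial multiple of $g$, so $W_j(\eta_1)$ is a polynomial multiple of $\det(G_{i,0},\partial_g^{(j)}G_{i,0},\eta_i)$. This determinant is divisible by $F$, by \eqref{eq:lines} and Lemma~\ref{lem:chain}(i). By \eqref{eq:D} and $\deg g<q/(r-2)$, the quotient has degree less than
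\[
\Bigl(\frac2{r-1}+\frac{j-1}{r-2}-1\Bigr)q.
\]
The bracket is at most zero if $j=1$, or if $r\geq5$. In these cases we may again take $W=W_j$.

The remaining case is $l=1$, $r=4$, $j=2$. Write $W_2(\eta_1)=AF$ with $A\in\F_q[x]$, and put
\[
W=W_2-A\det(x,g,z_1^{[4]}).
\]
This has the required degrees and invariance, and it vanishes at $z_1=\eta_1$. We must show that $W\neq0$. Write $\delta=\partial_{Pz_1}$ and $\delta^{(2)}=\partial_{Pz_1}^{(2)}$. In characteristic two we have $\delta\delta=0$ and $\delta\delta^{(2)}=\delta^{(2)}\delta$. The Leibniz rule then gives $\delta W_2=\delta^{(2)}W_1=0$. So $W=0$ would imply
\[
\det\bigl((\delta A)x+A\,Pz_1,\ g,\ z_1^{[4]}\bigr)=0.
\]
The first column is linear in $z_1$. The identity therefore survives when $z_1^{[4]}$ is replaced by an arbitrary vector. Choosing $x$ gives $A\det(Pz_1,g,x)=0$. As $P$ is invertible, $A=0$. But then $W_2=0$, a contradiction.

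\medskip
\noindent\emph{Step 2. No such $W$ exists.}

The polynomial $W$ vanishes for $z_l\in\langle G_l,\eta_l\rangle$. Since $f_l$ is primitive, $W=(f_l\cdot z_l)R$ with $R\in L[x,z_l]$. The factor $R$ has degree $j+1$ in $z_l$ and inherits the invariance. Apply Lemma~\ref{lem:inv} with $a=G_l$, with $t=q_{l+1}$, and with $\alpha$ the matrix of $z_l\mapsto f_{l+1}$. Its hypotheses hold by Lemma~\ref{lem:chain}, and we obtain
\[
D_l+j(d-1)-m_l-q_l\geq(j+1)(m_l-\mu).
\]
Using \eqref{eq:d} and $jr\geq j+2$, we deduce that
\begin{equation}\label{eq:key}
q_l-D_l<jd-(j+2)(r\mu-\nu)+(j+1)\mu\leq\bigl((j-2)r+j+1\bigr)\mu.
\end{equation}
The left side is positive by \eqref{eq:D}. For $j=1$ the right side is $(2-r)\mu\leq0$, a contradiction. This finishes the case $r=3$.

In general $j\leq r/2$, so by \eqref{eq:adm} the right side of \eqref{eq:key} is at most
\[
\tfrac12(r-1)(r-2)\mu<\tfrac12q_l.
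\]
We have a contradiction whenever $D_l\leq q_l/2$. This holds for $r\geq5$ by \eqref{eq:D}. It also holds for $r=4$ and $l=i-1$, where $D_l=2\mu+q_{l+1}<q_l/2$.

Finally, let $r=4$, $j=2$, and $l\leq i-2$. By \eqref{eq:adm}, $(\adj\Lambda_{l+1})\eta_{l+1}\sim Pz_l$. The vector $Pz_l$ is primitive in $L[x^{[r]},z_l]$, so
\[
d\leq8m_{l+2}+q_{l+1}<q_l/2.
\]
Together with \eqref{eq:d}, this gives $2d=\frac{13}8d+\frac38d\leq13\mu-\frac{13}2\nu+\frac3{16}q_l$. Now \eqref{eq:D} and the first inequality in \eqref{eq:key} yield
\[
\tfrac13q_l<q_l-D_l<2d-13\mu+4\nu\leq\tfrac3{16}q_l,
\]
which is false.
\end{proof}

\subsection{Closure of admissible chains}

\begin{prop}\label{prop:closure}
There is an admissible chain of length two, and every admissible chain of length $i<n$ extends to an admissible chain of length $i+1$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:B}(iv) provides a chain of length two in which $f_1$ is constant along $g_0$. Since $M_{1,0}\,g=0$, there is a flat $\varphi$ with
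\[
\det(\Lambda_1v,\Lambda_1w,\eta_1)=\varphi\det(g,v,w).
\]
As $g$ is primitive, Lemma~\ref{lem:mult}(iv) shows that $\varphi$ is a polynomial divisible by $Z_1^r$. Taking $r$th roots of coefficients gives $\Phi_2=\varphi^{1/r}/Z_1$, which is a polynomial.

Now take an admissible chain of length $i<n$. We find a multiplier, bound its degree, and then extend the chain.

For $1\leq l<i$, apply Lemma~\ref{lem:killing}(ii) to $f_{i,l}$ evaluated at $z_l=\Lambda_lu$. This is permitted by Proposition~\ref{prop:free} and Lemma~\ref{lem:chain}(iii). We obtain a form $c_l\in\F_q(z_1,\dots,z_{l-1})[x]$ such that $f_{i,l}/c_l$ is $r$-linear. For $l\geq2$, putting $z_l=\eta_l$ shows that $f_{i,l-1}/c_l$ is $r$-linear. Its matrix has rank two, since $f_{i,0}\times\partial_uf_{i,0}\neq0$. By Lemma~\ref{lem:mult}(i), $c_l/c_{l-1}$ is flat. Hence $f_i/c_1$ is $r$-linear, with $c_1\in\F_q[x]$. As $f_i$ is primitive, Lemma~\ref{lem:mult}(iii) gives a squarefree form $Z_i\in\F_q[x]$ such that $Z_if_i$ is $r$-linear.

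The value of $Z_if_i$ at $z_{i-1}=\Lambda_{i-1}u$ is $r$-linear, is linear in $u$, and vanishes at $u=x$. By (F1) it equals $\Pi(x\times u)$ with $\Pi$ flat. Take the cross product of its values at $u=v$ and $u=w$. Using \eqref{eq:cross} and \eqref{eq:Phi}, and cancelling $\det(x,v,w)$, we get
\[
Z_i^2\,\Phi_i\,(\det\Lambda_{i-1})\,\eta_i=(\adj\Pi)^Tx.
\]
Therefore
\begin{equation}\label{eq:phi}
Z_i^2\,\Phi_i=\varphi\cdot x
\end{equation}
for a flat vector $\varphi$. Since $\Phi_i$ is a polynomial, $\varphi=\nabla(Z_i^2\Phi_i)$ is a polynomial divisible by $Z_i$. By (F2) it is divisible by $Z_i^r$. So $Z_i^{r-2}$ divides $\Phi_i$, and the bound in \eqref{eq:adm} improves to
\begin{equation}\label{eq:gain}
(r-2)(m_i+\deg Z_i)<q_i.
\end{equation}

Expand $Z_iG_i=\sum_Ix^Ia_I$ in the basis of (F1). Since $Z_iG_i\times\eta_i$ is $r$-linear, $a_I$ is a polynomial multiple of $\eta_i$ whenever $x^I$ is not one of $x_0,x_1,x_2$. By \eqref{eq:gain}, these $a_I$ vanish. Thus $Z_iG_i=\Lambda_ix$ with $\Lambda_i$ flat, and \eqref{eq:chain} defines $G_{i+1}$. Proposition~\ref{prop:free} supplies both of the constancy conditions required of the longer chain.

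It remains to check $\Phi_{i+1}$. Write $\Lambda_i(v)$ for $\Lambda_i$ with $z_{i-1}$ replaced by $v$. By \eqref{eq:Phi} and \eqref{eq:phi}, the identity
\[
\det\bigl(\Lambda_i(v)z_0,\ \Lambda_i(w)z_0,\ \eta_i\bigr)=(\varphi\cdot z_0)\det(\Lambda_{i-1}z_0,v,w)
\]
holds at $z_0=x$. By (F1) it holds identically. Let $\Psi$ be the polynomial with $\Psi^\sharp=\varphi\cdot z_0$. It is divisible by $Z_i$. Inverting $\sharp$ on the coefficients of $v$ and $w$ gives
\[
\det\bigl(G_{i+1}(v),G_{i+1}(w),\eta_{i+1}\bigr)=\Psi\det(G_i,v,w).
\]
Hence $\Phi_{i+1}=\Psi/Z_i$ is a polynomial.
\end{proof}

\subsection{The multilinear map}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:closure} there is an admissible chain of length $n$. Since $q_n=1$, \eqref{eq:adm} gives $m_n=0$. So $G_n$ depends only on $z_1,\dots,z_{n-1}$.

Identify $z_0$ with $z_n$. Then $\sharp$ becomes an automorphism of $\F_q[z]$ whose $n$th power is the identity. Define $\Gamma_n=G_n$ and $\Gamma_j=\Gamma_{j+1}^\sharp$, with indices modulo $n$. We have $H_j=H_{j+1}^\sharp$, which is (i).

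Let $Y_n=1$ and $Y_j=Z_jY_{j+1}^r$ for $j<n$. We claim that substituting $z_s=\eta_s$ for $j<s\leq n$ turns $\Gamma_j$ into $Y_jG_j$. This is clear for $j=n$. Applying $\sharp$ to the claim for $j+1$ shows that the substitutions for $j<s<n$ turn $\Gamma_j$ into $Y_{j+1}^r\Lambda_jz_n$. Putting $z_n=x$ proves the claim for $j$.

This calculation, together with $\sharp$ applied to the claim for $j=1$, gives
\[
H_j(\eta_1,\dots,\eta_{n-1},v)=Y_{j+1}^r\,M_{j,0}\,v\quad(j<n),\qquad \Gamma_n(\eta_1,\dots,\eta_{n-1})=Y_1^r\,g.
\]
So for every $j$ the map $v\mapsto H_j(\eta_1,\dots,\eta_{n-1},v)$ has rank two and kills $g$.

The vector $H_j(z_1,\dots,z_{n-1},\Gamma_n)$ has degree two in each $z_s$ and vanishes at $z_s=\eta_s$. By uniqueness of expansions in base $r\geq3$, this substitution sends distinct monomials to distinct monomials. The vector is therefore zero. This proves (ii) for the variable $z_n$, and powers of $\sharp$ give it for the other variables. Finally $H_n(\eta)\cdot x^{[q]}=-Y_1^rF$, which proves (iii).
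\end{proof}

\section{Proof of Theorem D}\label{sec:D}

We now recover the subspace $U$ from the multilinear map
\[
T=(H_1,\dots,H_n)\colon K^{3n}\to K^{3n}.
\]
Let $V$ be the Zariski closure of its image. This is an irreducible cone. Let $\Omega$ be the dense open set of those $z$ for which no $H_j(z)$ is zero.

\subsection{The fibres}

\begin{lemma}\label{lem:fibre}
Let $z\in\Omega$ and $w=(w_1,\dots,w_n)=T(z)$. Then $T$ maps $Q=w_1^\perp\times\dots\times w_n^\perp$ into $Kw$. Moreover, $\dim V=n+1$.
\end{lemma}

\begin{proof}
The plane $w_j^\perp$ is spanned by $z_j$ and $\Gamma_j(z)$. By property (ii), replacing $z_j$ by any vector of $w_j^\perp$ multiplies $T(z)$ by a scalar. The same holds at every point whose image lies in $K^*w$.

Let $Q_j$ consist of the points of $Q$ that agree with $z$ in all positions after the $j$th. If $T(Q_{j-1})\subseteq Kw$, then a dense subset of $Q_{j-1}$ maps into $K^*w$. By the previous paragraph, $T(Q_j)\subseteq Kw$. The first assertion follows by induction from $Q_0=\{z\}$.

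Since $H_j\cdot z_j=0$, the fibre $T^{-1}(w)$ lies in $Q$. There it is a level set of a non-zero multilinear form, so its dimension is $2n-1$. Hence $\dim V=3n-(2n-1)=n+1$.
\end{proof}

\subsection{Pivots and dimension}

We adapt the definition in~\cite{MP}, with dimension in place of cardinality. A vector $y\in K^{3n}$ is a \emph{pivot} if the map $(v,\lambda)\mapsto v+\lambda y$ on $V\times K$ has image of dimension $\dim V+1$. Otherwise $y$ is \emph{involved}.

If $y$ is involved, then the closure of $V+Ky$ is irreducible, contains $V$, and has the same dimension as $V$. So $V+Ky=V$. The involved vectors are therefore closed under linear combinations, and they form a subspace contained in $V$.

\begin{prop}\label{prop:pivot}
Every vector of $V$ is involved. In particular, $V$ is a vector space.
\end{prop}

\begin{proof}
For $z,z'\in\Omega$, put $w=T(z)$, $w'=T(z')$, and $y_j=w_j\times w_j'$. Consider two open conditions on $(z,z')$: that $y_n\neq0$, and that the linear map $S=T(y_1,\dots,y_{n-1},\,\cdot\,)$ has rank at least two.

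Both conditions hold for a generic pair subject to $z_j=z_j'$ for $j<n$. Indeed, property (ii) then makes $w_j$ and $w_j'$ independent for every $j$. For $j<n$ both are orthogonal to $z_j$, so $y_j\sim z_j$ and $S$ has rank two. The conditions therefore hold on a dense subset of $\Omega\times\Omega$.

When they hold, the planes $w_n^\perp$ and $(w_n')^\perp$ span $K^3$. By Lemma~\ref{lem:fibre}, $S$ maps the first into $Kw$ and the second into $Kw'$. The image of $S$ is thus $Kw+Kw'$, and it lies in $V$. Such pairs $(w,w')$ are dense in $V\times V$. Hence $V+Ky\subseteq V$ for all $y\in V$.
\end{proof}

\subsection{The subspace over $\F_r$}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Property (i) says that $T\circ\sigma=\sigma\circ T$. So the bijective semilinear map $\sigma$ preserves $V$. By Lang's theorem~\cite{Lang}, $V$ has a basis of vectors fixed by $\sigma$. A fixed vector has the form $(w^{[q_1]},\dots,w^{[q_n]})$ with $w\in\F_q^3$. The basis thus corresponds to vectors $u_0,\dots,u_n\in\F_q^3$ that are independent over $\F_r$. Let $U$ be their $\F_r$-span.

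Let $t=(t_0,\dots,t_n)$ be the coordinates of $T$ in this basis, so that $H_j=\sum_at_a\,u_a^{[q_j]}$. The $t_a$ are multilinear, and by property (ii) they have no common factor. The equations $H_j\cdot z_j=0$ say that $t$ lies in the kernel of the $n\times(n+1)$ matrix
\[
N(z)=\bigl(u_a^{[q_j]}\cdot z_j\bigr)_{1\leq j\leq n,\ 0\leq a\leq n}.
\]
The entries of $N(\eta)$ are $(u_a\cdot x)^{q_j}$. Adding the row $j=0$ gives a Moore matrix. Its determinant is a non-zero constant times the product $\prod_w(w\cdot x)$ in the statement of the theorem~\cite{Moore}.

In particular, $N(z)$ has rank $n$. Its signed maximal minors are multilinear and proportional to the primitive vector $t$, so they form a non-zero constant multiple of $t$. Expanding the Moore determinant along the row $j=0$, we find that it is a non-zero constant times
\[
\sum_at_a(\eta)\,(u_a\cdot x)^q=H_n(\eta)\cdot x^{[q]}.\qedhere
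\]
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

If $B$ is a line, then $r=q$ and we take $U$ to be the corresponding two-dimensional subspace. Otherwise, Theorems~\ref{thm:C} and~\ref{thm:D} give an $\F_r$-subspace $U$ of dimension $n+1$ such that $F$ divides $\prod_w(w\cdot x)$. Comparing linear factors, we get $B\subseteq\cB(U)$.

Suppose that some point of $\cB(U)$ is not in $B$. Each of the $q+1$ lines through it meets $B$, and so contains a second point of $\cB(U)$. A line through two points of $\cB(U)$ contains at least $r+1$ of them. Therefore
\[
|\cB(U)|\geq1+r(q+1)>\frac{rq-1}{r-1},
\]
which is impossible. Hence $B=\cB(U)$.\qed

\end{document}
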